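# Two inequalities show that Monod's groups are non-amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monod proved that the group $H(A)$ of piecewise projective homeomorphisms of the line is non-amenable for every subring $A\neq\mathbf Z$ of $\mathbf R$. We give a one-page proof from the definition of amenability. We exhibit one bounded function on the group that satisfies two inequalities incompatible with an invariant mean. The same idea lowers the upper bound on the Tarski number of $H(A)$ from 25 to 6.

## 1. Introduction

Let $A$ be a subring of $\mathbf R$, with $1\in A$. The group $H(A)$ consists of the homeomorphisms of $\mathbf R\cup\{\infty\}$ that fix $\infty$ and are piecewise in $\mathrm{PSL}_2(A)$. There are finitely many pieces, and they are intervals whose endpoints are fixed points of hyperbolic elements of $\mathrm{PSL}_2(A)$. The product is composition: $hk=h\circ k$.

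A group is *amenable* if it has an invariant mean. This is a positive linear functional $m$ on its bounded real functions, with $m(1)=1$, that is invariant under right translations. Subgroups of amenable groups are amenable.

**Theorem 1** (Monod [11, Theorem 1]). *If $A\neq\mathbf Z$, then $H(A)$ is not amenable.*

These groups have no non-abelian free subgroups, so they are counterexamples to the von Neumann conjecture.

### Previous proofs

1. **Equivalence relations.** Monod [11] shows by a cut-and-paste argument that $H(A)$ and $\mathrm{PSL}_2(A)$ induce the same orbit relation on $\mathbf R$. He then applies the theory of amenable actions and the Carrière–Ghys theorem [3], which rests on the existence of a non-discrete free subgroup. See [5, §4.2.1] and [13] for expositions.

2. **Counting.** Lodha [10] replaces amenable relations by a counting argument, and bounds the Tarski number by 25. He still uses the orbit comparison and the non-discrete free subgroup.

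3. **Lattices.** Developing [11, Remark 11], Monod [12] gives a fixed-point proof for arithmetic rings such as $\mathbf Z[1/p]$ and $\mathbf Z[\sqrt2]$. For $\mathbf Z[1/p]$ it uses cut-and-paste, the weak-\* compact space of measurable maps $\mathbf P^1(\mathbf R)\to\mathrm{Prob}(\mathbf P^1(\mathbf Q_p))$, and the fact that $\mathrm{SL}_2(\mathbf Z[1/p])$ is a lattice in $\mathrm{SL}_2(\mathbf R)\times\mathrm{SL}_2(\mathbf Q_p)$. For general rings, [12] returns to Carrière–Ghys.

4. **Thompson's group.** OpenAI [14] recently proved that Thompson's group $F$ is non-amenable, and streamlined accounts are given in [7, 9]. By the two-chain lemma of [8], $F$ embeds in $H(\mathbf Z)$, so this gives Theorem 1 and also the case $A=\mathbf Z$. As presented in [9], the proof combines a recursive Hilbert-space colouring and a second-moment computation with the Benyamini–Sternfeld theorem [1] on Lipschitz maps without approximate fixed points.

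### What is new

Section 2 proves Theorem 1 for every $A\neq\mathbf Z$. It uses no orbit comparison, equivalence relations, free subgroups, lattices, compactness arguments or Hilbert-space geometry. The only sets it measures are finite unions of intervals. Its only external inputs are that amenability passes to subgroups, that $p$-adic absolute values exist, and that an algebraic irrational has a conjugate other than itself.

Section 3 obtains the following by-product.

**Theorem 2.** *If $A\ne\mathbf Z$, then $H(A)$ has a paradoxical decomposition with six pieces. Its Tarski number is $5$ or $6$.*

Some underlying ideas are borrowed. The use of a second absolute value goes back to Tits [15], and appears for these groups in [11, Remark 11] and [12]. Rule (1) below is an instance of the piecewise action in [12, §3.2]. Playing disjoint translates against bounded distortion of length is the mechanism of the Carrière–Ghys argument; see [5, 10]. The new point is that it suffices to follow the *pole* of each projective piece, and that translations of the line then supply all the disjointness needed.

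## 2. Proof of Theorem 1

Fix $t\in A\setminus\mathbf Z$. It suffices to show that the subgroup $H=H(\mathbf Z[t])$ of $H(A)$ is not amenable. Write $\lambda$ for length and $\{x\}$ for the fractional part of $x$.

**Lemma 3.** *Some absolute value $\|\cdot\|$ on the field $\mathbf Q(t)$ is unbounded on $\mathbf Z[t]\cap[0,1]$.*

*Proof.* If $t$ is rational, take the $p$-adic absolute value for a prime $p$ dividing its reduced denominator. Then $\|\{t^n\}\|\ge\|t\|^n-1\to\infty$.

If $t$ is irrational, there is a field embedding $\sigma\colon\mathbf Q(t)\to\mathbf C$ with $\sigma(t)\neq t$: send $t$ to another root of its minimal polynomial, or to $t+1$ if $t$ is transcendental. Put $\|z\|=|\sigma(z)|$. Then $\sigma(\{nt\})=\{nt\}+n(\sigma(t)-t)$ is unbounded. ∎

By the lemma, we can choose $s_1,\dots,s_{12}\in\mathbf Z[t]\cap[0,1]$ with
$$\|s_i-s_j\|>8\qquad(i\neq j).$$

**The group elements.** For $s\in\mathbf Z[t]$, the translation $a_s(x)=x+s$ lies in $H$. Put
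$$I=\Big[\tfrac{3-\sqrt5}{2},\tfrac{3+\sqrt5}{2}\Big],\qquad 
b(x)=\begin{cases}3-1/x,& x\in I,\\ x,& x\notin I.\end{cases}$$
The endpoints of $I$ are the fixed points of the hyperbolic matrix $\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)$, so $b\in H$ and $b(I)=I$. We have $\lambda(I)=\sqrt5$, and $b'(x)=x^{-2}<7$ inside $I$.

**The function.** Let $h\in H$. For all but finitely many $x\in\mathbf R$, the map $h$ agrees near $x$ with a unique $g\in\mathrm{PSL}_2(\mathbf Z[t])$. Define the *pole* of $h$ at $x$ to be
$$\pi_h(x)=g^{-1}(\infty)\in\mathbf Q(t)\cup\{\infty\}.$$
Thus $\pi_h$ is a step function. If $k\in H$ agrees near $x$ with a Möbius map $\gamma$, then $(g\gamma)^{-1}=\gamma^{-1}g^{-1}$ gives
$$\pi_{hk}(x)=\gamma^{-1}\big(\pi_h(k(x))\big),\tag{1}$$
and either side is defined whenever the other is. With the convention $\|\infty\|=\infty$, set
$$E(h)=\{x\in I:\ \|\pi_h(x)\|\le4\},\qquad f(h)=\lambda(E(h)).$$
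The set $E(h)$ is a finite union of intervals, and $0\le f\le\sqrt5$.

**First inequality.** *For every $h\in H$,*
$$\sum_{i=1}^{12}f(ha_{s_i})\le\sqrt5+1.\tag{2}$$

Indeed, if $x\in E(ha_{s_i})$ and $y=x+s_i$, then (1) gives $\|\pi_h(y)-s_i\|\le4$. Since $\|s_i-s_j\|>8$, a given $y$ satisfies this for at most one $i$. The twelve sets $E(ha_{s_i})+s_i$ are therefore disjoint. They lie in $I+[0,1]$, which has length $\sqrt5+1$.

**Second inequality.** *For every $h\in H$,*
$$f(h)+7f(hb)\ge\sqrt5.\tag{3}$$

Indeed, let $y=b(x)$ be an interior point of $I$ with $\|\pi_h(y)\|>4$. Since $\|3\|\le3$, rule (1) gives
$$\|\pi_{hb}(x)\|=\Big\|\frac1{3-\pi_h(y)}\Big\|<1,$$
where $1/\infty=0$. Hence $x\in E(hb)$. So $E(h)$ and $b(E(hb))$ cover all but finitely many points of $I$, and the second set has length at most $7f(hb)$.

**Conclusion.** Applying an invariant mean $m$ to (3) and (2) would give
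$$\frac{\sqrt5}{8}\le m(f)\le\frac{\sqrt5+1}{12},$$
and hence $\sqrt5\le2$. This is false, so $H$ is not amenable. ∎

**Remark.** The proof shows that $b,a_{s_1},\dots,a_{s_{12}}$ already generate a non-amenable group. For example, take $t=1/13$, the $13$-adic absolute value, and $s_i=i/13$. Then the two maps $b$ and $x\mapsto x+1/13$ generate a non-amenable group. Like Monod's proof, ours says nothing about $A=\mathbf Z$.

## 3. Proof of Theorem 2

A *paradoxical decomposition* of a group $G$ with $n$ pieces consists of disjoint subsets $P_1,\dots,P_n\subseteq G$, elements $g_1,\dots,g_n\in G$ and an index $l$ such that
$$G=\bigcup_{i\le l}P_ig_i^{-1}=\bigcup_{i>l}P_ig_i^{-1}.$$
The *Tarski number* of $G$ is the least possible $n$. We use two standard results.

- **Hall's theorem** [6]. Suppose that in a bipartite graph every left vertex has finite degree, and every finite set $W$ of left vertices has at least $|W|$ neighbours. Then some matching covers all left vertices.
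- **The Jónsson–Dekker theorem** (see [4, Proposition 20]). Tarski numbers are at least $4$, with equality exactly when the group contains a non-abelian free subgroup.

Keep $H$, $\|\cdot\|$, $a_s$, $b$ and $\pi_h$ as in Section 2. By Lemma 3, the set $\mathbf Z[t]\cap[0,1]$ has an infinite subset whose mutual $\|\cdot\|$-distances exceed $2$. Six of its points lie in a real interval of length $1/6$. Subtracting the least of them gives
$$r_1,\dots,r_6\in\mathbf Z[t]\cap[0,\tfrac16],\qquad \|r_i-r_j\|>2\quad(i\ne j).$$
Put
$$g_i=a_{r_i}\,b\,a_{-r_i},\qquad X=[\tfrac76,\tfrac32],\qquad Y=[\tfrac{13}6,\tfrac73].$$
For $x\in X$ we have $x-r_i\in[1,\frac32]$, an interval inside $I$ on which $0<b'\le1$. So $g_i$ does not increase lengths in $X$. Moreover $g_i(X)\supseteq Y$, because
$$g_i(\tfrac76)\le r_i+b(1)+(\tfrac16-r_i)=\tfrac{13}6,\qquad 
g_i(\tfrac32)\ge r_i+b(\tfrac32)-r_i=\tfrac73 .$$

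For $h\in H$, define
$$E_i(h)=\{x\in X:\ \|\pi_h(x)-r_i\|\le1\},\qquad f_i(h)=\lambda(E_i(h)).$$
These six subsets of $X$ are disjoint, so
$$\sum_{i=1}^6f_i(h)\le\lambda(X)=\tfrac13.\tag{4}$$

Now let $y\in Y$ be a point where $\pi_h$ is defined. By (1),
$$\pi_{hg_i}(g_i^{-1}(y))-r_i=\frac1{r_i+3-\pi_h(y)}.$$
Hence $y\in g_i(E_i(hg_i))$ unless $\|r_i+3-\pi_h(y)\|<1$, and this exception occurs for at most one $i$. Let $T$ be either $\{1,2,3\}$ or $\{4,5,6\}$. The sets $g_i(E_i(hg_i))$ with $i\in T$ then cover all but finitely many points of $Y$ at least twice. Therefore
$$\sum_{i\in T}f_i(hg_i)\ge2\lambda(Y)=\tfrac13.\tag{5}$$

Form a bipartite graph whose left vertices are the pairs $(h,T)$ and whose right vertices are the elements of $H$. For each $i\in T$, join $(h,T)$ to $hg_i$ by an edge with label $i$ and weight $f_i(hg_i)$. By (5), the total weight at each left vertex is at least $1/3$. By (4), the total weight at each right vertex is at most $1/3$. So every finite set $W$ of left vertices has at least $|W|$ neighbours, and some matching covers all left vertices.

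Let $P_i$ be the set of right endpoints of the matching edges with label $i$. These sets are disjoint. For each $h$ and each $T$, there is an $i\in T$ with $hg_i\in P_i$. Thus
$$H=\bigcup_{i=1}^3P_ig_i^{-1}=\bigcup_{i=4}^6P_ig_i^{-1}.$$
If $R$ is a set of representatives for the left cosets of $H$ in $H(A)$, then the sets $RP_i$ give the same decomposition of $H(A)$.

The lower bound $5$ follows from the Jónsson–Dekker theorem and Proposition 4 below. ∎

## Appendix. No free subgroups

The following is [11, Theorem 2]. Its proof is Monod's adaptation of the argument of Brin and Squier [2], and we claim no novelty for it. It is not used for Theorem 1.

**Proposition 4.** *The group $H(A)$ has no non-abelian free subgroup.*

*Proof.* Write $\operatorname{supp}h=\{x\in\mathbf R:h(x)\ne x\}$, which is a finite union of open intervals. Suppose that $L=\langle u,v\rangle\le H(A)$ is free of rank two. The set $U=\operatorname{supp}u\cup\operatorname{supp}v$ has finitely many components, and $L$ preserves each of them.

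At either end of a component, taking one-sided germs gives a homomorphism from $L$ to a point stabilizer in $\mathrm{PSL}_2(\mathbf R)$, which is metabelian. So every element of the second derived subgroup $L''$ is the identity near both ends of each component.

Since $L''\neq1$, we can choose $w\in L''\setminus\{1\}$ that is non-trivial on as few components as possible. Let $J$ be one of these components, and choose $[c,d]\subset J$ containing $J\cap\operatorname{supp}w$. As $L$ has no fixed point in $J$, the supremum of the orbit $Lc$ is the right end of $J$. So $k(c)>d$ for some $k\in L$.

Put $w_1=kwk^{-1}$. The supports of $w$ and $w_1$ meet $J$ in disjoint non-empty sets. The commutator $[w,w_1]\in L''$ is therefore trivial on $J$, and it is also trivial on every component where $w$ is. By minimality, $[w,w_1]=1$.

Commuting non-trivial elements of a free group satisfy $w^i=w_1^j$ for some non-zero integers $i,j$. But a non-zero power of an increasing homeomorphism has the same support as the homeomorphism itself. Hence $\operatorname{supp}w=\operatorname{supp}w_1$, a contradiction. ∎
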